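\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hyp}{\operatorname{Hyp}}

\begin{document}

\title{A characterization of the Alexander polynomials of periodic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot is said to have period $n$ if it is invariant under a rotation of order $n$ whose axis it misses. Murasugi found conditions on the Alexander polynomial of such a knot, and Davis--Livingston proved the converse when the linking number with the axis is one. We characterize these polynomials for every period and every linking number. The criterion consists of local conditions at finitely many places of $\Q$ and finitely many product formulas, and it can be checked by an algorithm. For irreducible polynomials it reduces to Murasugi's conditions and a count of roots on the unit circle.
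\end{abstract}

\maketitle

\section{Introduction}

All knots and surfaces in this paper are smooth and oriented. Let $n\ge2$, and let $G$ be the group generated by a rotation $g$ of ${\mathbb S}^3$ through the angle $2\pi/n$. A knot $K$ has {\it period $n$} if, after an isotopy, it is $G$-invariant and disjoint from the axis. Its linking number $\lambda$ with the axis is then prime to $n$. We orient $K$ so that $\lambda>0$ and say that $K$ has {\it type $(n,\lambda)$}.

Put $\delta_\lambda(t)=1+t+\cdots+t^{\lambda-1}$, and write $\doteq$ for equality up to $\pm t^j$. For $\lambda$ prime to $n$, we call $D\in\Z[G][t^{\pm1}]$ {\it $(n,\lambda)$-admissible} if
\[
D(g^{-1},t^{-1})=(gt)^{1-\lambda}D(g,t),\quad D(g,1)=\delta_\lambda(g),\quad D(1,t)=\delta_\lambda(t)\Delta_0(t)
\]
for some $\Delta_0\in\Z[t^{\pm1}]$. We then put $\Delta_D=\Delta_0(t)\prod_\zeta D(\zeta,t)$, where $\zeta$ runs over the $n$th roots of unity other than $1$. The following is due to Murasugi.

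\begin{Theorem}\label{mur}
{\rm (\cite{Mu}; see also \cite{Hi,DL})} If $K$ has type $(n,\lambda)$, then $\Delta_K\doteq\Delta_D$ for an $(n,\lambda)$-admissible $D$. The factor $D(\zeta,t)$ is the order of the $\zeta$-eigenspace of $g$ on the complex Alexander module of $K$.
\end{Theorem}

Here $D$ is the two-variable Alexander polynomial of the quotient link, reduced modulo $g^n-1$. Davis and Livingston took up the converse problem and solved it for $\lambda=1$.

\begin{Theorem}\label{dl}
{\rm (\cite{DL}; see also \cite[Proposition 1.8]{DN})} If $D$ is $(n,1)$-admissible, then $\Delta_D$ is the Alexander polynomial of a knot of type $(n,1)$.
\end{Theorem}

Davis--Naik \cite{DN} and Cha \cite{Ch} characterized the polynomials $D$ of equivariant slice knots, for which again $\lambda=1$. Many further tests for the periodicity of a given knot are known \cite{Na,HLN,BGKM}. To our knowledge, however, the literature has no answer to the following when $\lambda>1$.

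\begin{Question}\label{q}
Which polynomials are Alexander polynomials of knots of type $(n,\lambda)$?
\end{Question}

One step of our argument uses symmetric twists like those of Nikkuni and Taniyama \cite{NT}, who determined the linking numbers and Simon invariants that are compatible with a given symmetry. Such an invariant is a signed count of crossings. It can be varied by inserting twists symmetrically, while the symmetry and its fixed point set impose a restriction that no such twist removes. For instance, for the symmetry $(1\ 2\ 3)$ of $K_5$ they obtain exactly the values $\pm1$ modulo $6$.

We insert such twists along the spine of an invariant Seifert surface, which is a symmetric spatial graph with $\lambda$ vertices on the axis. The outcome is that the Seifert forms of knots of type $(n,\lambda)$ fill out explicit congruence classes $\cS_h(\Z)$, one for each genus $h$ of the quotient surface. We define them in the next section, together with their analogues $\cS_h(k)$ over other rings $k$. Question \ref{q} then becomes a Diophantine problem, and we show that it obeys a local--global principle.

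Let $\Delta\in\Z[t]$ have degree $m$, with $\Delta(1)=1$ and $t^m\Delta(t^{-1})=\Delta(t)$. Let $\psi(X)$ be the product of the distinct monic irreducible factors of the monic integral polynomial $X(X-1)\cdot X^m\Delta(1-X^{-1})$. Let $\Sigma$ consist of $\infty$ and the primes dividing $2n\operatorname{disc}\psi$. We put $\Z_\infty=\Q_\infty=\R$.

A form $\theta\in\cS_h(\Z_v)$ determines an operator $\Gamma$ by $\theta(a,a')=(\theta-\theta^T)(\Gamma a,a')$. Letting $X$ act as $\Gamma$, we obtain a $\Q_v[G][X]$-module $V(\theta)$. A maximal ideal $\fm$ of $\Q[G][X]$ is {\it symmetric} if it is preserved by the involution $g\mapsto g^{-1}$, $X\mapsto1-X$. For such an $\fm$, let $\varepsilon_v(\theta,\fm)=\pm1$ be the Hasse invariant of the quadratic form $\theta+\theta^T$ on the part of $V(\theta)$ killed by a power of $\fm$. The Hasse invariant of $\langle a_1,\dots,a_j\rangle$ is $\prod_{i<i'}(a_i,a_{i'})_v$.

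Our main theorem answers Question \ref{q}.

\begin{Theorem}\label{main}
Let $\lambda\ge1$ be prime to $n$, and let $h=3n^2m^3+\lambda$. Then $\Delta$ is the Alexander polynomial of a knot of type $(n,\lambda)$ if and only if there are a finite-dimensional $\Q[G][X]$-module $V$ with $\det(1+(t-1)X\mid V)\doteq\Delta$ and forms $\theta_v\in\cS_h(\Z_v)$, $v\in\Sigma$, such that

\noindent
{\rm (1)} $V(\theta_v)\cong V\otimes\Q_v$ for each $v\in\Sigma$, and

\noindent
{\rm (2)} $\prod_{v\in\Sigma}\varepsilon_v(\theta_v,\fm)=1$ for each symmetric $\fm$ in the support of $V$.

\noindent
The ``if'' part holds for every value of $h$.
\end{Theorem}

\begin{Corollary}\label{alg}
There is an algorithm which, given $\Delta$ and $n$, decides whether $\Delta$ is the Alexander polynomial of a knot of period $n$.
\end{Corollary}

In many cases the criterion can be evaluated in closed form. Let $\zeta_d=e^{2\pi i/d}$, and consider the following condition on $D$.
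\begin{itemize}
\item[(R)] For $0<j<n$, the polynomial $D(\zeta_n^j,t)$ has at least $|\lambda-1-2\lfloor j\lambda/n\rfloor|$ roots on the unit circle, counted with multiplicity.
\end{itemize}
It is vacuous for $\lambda=1$ and for $n=2$.

\begin{Theorem}\label{closed}
{\rm (1)} The polynomial $D$ of Theorem \ref{mur} satisfies {\rm (R)}.

\noindent
{\rm (2)} Let $n$ be odd, and let $D$ be $(n,\lambda)$-admissible and satisfy {\rm (R)}. Suppose that $\Delta_0$ and $\delta_\lambda$ are coprime modulo each prime factor of $n$, and that $D(\zeta_d,t)$ is irreducible in $\Q(\zeta_d)[t^{\pm1}]$ for each divisor $d>1$ of $n$. Then $\Delta_D$ is the Alexander polynomial of a knot of type $(n,\lambda)$.

\noindent
{\rm (3)} If $D$ is $(2,\lambda)$-admissible and $\Delta_0=1$, then $\Delta_D$ is the Alexander polynomial of a knot of type $(2,\lambda)$.
\end{Theorem}

\begin{Corollary}\label{irr}
An irreducible $\Delta$ is the Alexander polynomial of a knot of period $n$ if and only if $\Delta\doteq\Delta_D$ for some $\lambda$ and some $(n,\lambda)$-admissible $D$ satisfying {\rm (R)}.
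\end{Corollary}

The arithmetic part of the argument follows the pattern of the Hasse principles for isometries of quadratic spaces and lattices due to Bayer-Fluckiger \cite{Ba} and Bayer-Fluckiger--Taelman \cite{BT}, and rests on Milnor's classification \cite{Mi}. The additional difficulties here are the group ring, the congruence imposed by the axis, and the lack of an a priori bound on the genus. Seifert forms of invariant surfaces were used for equivariant concordance by Cha--Ko \cite{CK}. Condition (R) is closely related to the limits of multivariable signatures computed in \cite{CMP}.

Section 2 describes the Seifert forms of periodic knots. Section 3 contains the algebraic lemmas, and the results stated above are proved in Section 4.

\section{Seifert forms of periodic knots}

Let $k$ be one of $\Z$, $\Q$, $\Z_p$, $\Q_p$, $\R$. A {\it Seifert form over $k$} is a $G$-invariant bilinear form $\theta$ on a $k[G]$-module, free of finite rank over $k$, such that $J=\theta-\theta^T$ is unimodular. The operator $\Gamma$ given by $\theta(a,a')=J(\Gamma a,a')$ commutes with $G$, and its adjoint is $1-\Gamma$. Conversely, such a pair $(J,\Gamma)$ determines $\theta$. We have
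\[
\det(t\theta-\theta^T)=\det J\cdot\det(1+(t-1)\Gamma).
\]
The form $J$ is equivalent to the $k[G]$-valued skew-Hermitian form $\langle a,a'\rangle=\sum_jJ(a,g^ja')g^j$. We put $L_d=\Q(\zeta_d)$, so that $\Q[G]=\prod_{d\mid n}L_d$, and refer to the corresponding parts of a module as its {\it levels}.

For a module $M$ with an endomorphism $\Gamma_1$, let $\Hyp(M,\Gamma_1)$ be the Seifert form on $M\oplus M^*$ with
\[
J((a,\alpha),(a',\alpha'))=\alpha(a')-\alpha'(a),\qquad\Gamma=\Gamma_1\oplus(1-\Gamma_1^*).
\]
We call such forms {\it hyperbolic}, and $\Hyp(k[G],0)$ the {\it trivial block}.

Let $F_0$ be the fiber surface of the torus knot $z^\lambda+w^n=0$, with $g(z,w)=(z,\zeta_nw)$. It meets the axis in $\lambda$ points, and its quotient is a disc. Let $\theta_0$ be its Seifert form on $H_0=H_1(F_0)$. By the Pham--Brieskorn description \cite[\S9]{Mi2},
\begin{equation}\label{pham}
H_0\cong\Z[g,x]/(\delta_n(g),\delta_\lambda(x)),\qquad\Gamma_0=(1-T)^{-1},\qquad T=(gx)^{\pm1}.
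\end{equation}
In particular $\Gamma_0$ is invertible.

Closing up $F_0$ gives the curve $w^n=1-z^\lambda$. Its holomorphic differentials have the basis $z^aw^{-j}dz$, where $0<j<n$ and $0\le a<\lfloor j\lambda/n\rfloor$. Hence the Hermitian form $iJ(a,\overline{a'})$ on the $\zeta_n^j$-eigenspace of $H_0\otimes{\mathbb C}$, which has dimension $\lambda-1$, has signature
\begin{equation}\label{sig}
\pm\sigma_j,\qquad\sigma_j=\lambda-1-2\lfloor j\lambda/n\rfloor.
\end{equation}

Let $F_h$ be the equivariant boundary connected sum of $F_0$ with $n$ copies of a standard genus $h$ Seifert surface of the unknot. Its Seifert form $\theta_h$, on $H_h=H_0\oplus\Z[G]^{2h}$, is the sum of $\theta_0$ and $h$ trivial blocks.

Call a $G$-invariant Seifert surface $F$ of a knot of type $(n,\lambda)$ {\it good} if it meets the axis transversally in exactly $\lambda$ points. Every such knot has one. Indeed, take a Seifert surface of the quotient knot, remove adjacent intersections of opposite signs with the quotient axis $A$ by tubing along $A$, and lift.

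Let $\bar F=F/G$ have genus $h$, and number the points $z_1,\dots,z_\lambda$ of $\bar F\cap A$ in their order along $A$. We decompose $\bar F$ into small discs about the $z_i$, one band from the $i$th disc to the next for each $i<\lambda$, and $h$ standard pairs of bands attached to the first disc. Dragging $z_1$ around a closed curve $\gamma$ in $\bar F$ changes the linking number of a curve $\gamma'$ with $A$ by $\pm\gamma\cdot\gamma'$. So we may, and do, choose the last $2h$ bands to have cores of linking number zero with $A$.

Then $F$ consists of $\lambda$ discs and of bands which $G$ permutes freely. Let
\[
\Phi_h=\Phi_0\oplus\Z[G]^{2h},\qquad\Phi_0=\Z[G]^{\lambda-1},
\]
be the free abelian group on these bands. The cycles form the submodule $(1-g)\Phi_0\oplus\Z[G]^{2h}$. Doing the same for $F_h$, we identify $H_0=(1-g)\Phi_0$ and $H_1(F)=H_h\subset\Phi_h$. We define
\[
\cS_h(k)=\{\theta_h+s|_{H_h\otimes k}\ :\ s\text{ is a $G$-invariant symmetric form on }\Phi_h\otimes k\}.
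\]
All members of $\cS_h(k)$ have the same $J$.

\begin{Proposition}\label{geom}
Up to isomorphism, the Seifert forms of the good surfaces with quotient of genus $h$ are exactly the members of $\cS_h(\Z)$.
\end{Proposition}

\begin{proof}
For a band $e$, let $e^*$ be the corresponding coordinate on $\Phi_h$. A full twist in $e$ changes the Seifert form by $\pm e^*\otimes e^*$. A crossing change between $e$ and $e'$ changes it by $\pm(e^*\otimes e'^*+e'^*\otimes e^*)$. When one of these moves is made in the quotient, away from $A$, it lifts to an orbit of $n$ moves. So it changes the form by the restriction of an invariant symmetric form on $\Phi_h$.

Let $F$ be good. After an isotopy preserving $A$, the embeddings of $\bar F$ and $\bar F_h$ agree on the discs. By rotating the second, third, \dots\ disc through full turns about $A$, we arrange that corresponding bands between the discs wind equally around $A$. The remaining bands do so by our choice. The complement of $A$ and the discs has infinite cyclic fundamental group, so corresponding cores are homotopic there relative to their ends. The two embeddings therefore differ by isotopies, crossing changes and full twists of bands. Hence the form of $F$ lies in $\cS_h(\Z)$.

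Conversely, the invariant symmetric forms on $\Phi_h$ have a basis indexed by the orbits of unordered pairs $\{e,e'\}$ of bands, $e=e'$ being allowed. An orbit of $n$ pairs is realized, with either sign, by an orbit of full twists or of clasps. The only other orbits are those of $\{e,g^{n/2}e\}$ for even $n$. For these, let the $n$ bands $g^je$ run parallel to a short segment of the axis, and insert a full twist of all of them about the axis. This move is equivariant and changes the form by $\pm c\otimes c$, where $c=\sum_j(g^je)^*$. The form $c\otimes c$ is the required basis element plus basis elements already realized. All these moves preserve goodness and the abstract $G$-surface, so every member of $\cS_h(\Z)$ occurs.
\end{proof}

\begin{Lemma}\label{test}
A Seifert form $\theta$ on $H_h\otimes k$ with the same $J$ as $\theta_h$ lies in $\cS_h(k)$ if and only if the restriction of $\theta-\theta_h$ to $H_0\otimes k$ extends to an invariant symmetric form on $\Phi_0\otimes k$. This always holds if $n$ is invertible in $k$. In particular, $\cS_h(\Z_p)$ is open in $\cS_h(\Q_p)$.
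\end{Lemma}

\begin{proof}
An element of a projective $k[G]$-module that is killed by $\delta_n(g)$ is a multiple of $1-g$. Therefore
\begin{equation}\label{ext}
\text{every $G$-map from $H_0\otimes k$ to a projective module extends to $\Phi_0\otimes k$.}
\end{equation}
Thus the pairing between $H_0$ and the free summand always extends, which gives the first assertion. If $n$ is invertible, then $H_0\otimes k$ is a direct summand of $\Phi_0\otimes k$. So $\cS_h(\Z_p)$ is a translate of a lattice of full rank in the affine space $\cS_h(\Q_p)$.
\end{proof}

\section{Local and global Seifert forms}

We first recall Milnor's classification \cite[\S\S2--3]{Mi}, in the form that we need. Let $V$ be a finite-dimensional $\Q[G][X]$-module on which the eigenvalues of $X$ are roots of $\psi$, and let $V_\fm$ be its primary components. Let $k=\Q$ or $\Q_v$. A Seifert form on $V\otimes k$ with $\Gamma=X$ is the orthogonal sum of its restrictions to the $V_\fm\otimes k$ with $\fm$ symmetric, and to the $(V_\fm\oplus V_{\bar\fm})\otimes k$ with $\fm\ne\bar\fm$. The latter are hyperbolic and are determined by the module.

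Let $\fm$ be symmetric, with residue field $E$, and let $E^+$ be the fixed field of the involution. The element $y=2X-1\in E$ is nonzero because $X$ is integral, and $\bar y=-y$. So $E/E^+$ is quadratic. The group $G$ and the semisimple part of $\Gamma$ make $V_\fm$ a vector space over $E$. There are a unique Hermitian form $b$ over $E\otimes k$ and a unique self-adjoint nilpotent operator $\nu$ with
\[
J(a,a')=\Tr b(y^{-1}a,a'),\qquad2\Gamma-1=y(1+\nu).
\]
Since $1+\nu$ has a self-adjoint square root, $\theta+\theta^T$ is isometric to $\Tr b$ on this component. The pair $(b,\nu)$ is isomorphic to an orthogonal sum
\begin{equation}\label{milnor}
\bigoplus_jW_j\otimes_EE[\nu]/(\nu^j).
\end{equation}
Here $W_j$ is a nondegenerate Hermitian space over $E\otimes k$ whose rank is the number of Jordan blocks of size $j$, and the form on $E[\nu]/(\nu^j)$ is the coefficient of $\nu^{j-1}$ in $a\overline{a'}$. Any choice of the $W_j$ gives a Seifert form.

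For two Hermitian forms $b,b'$ of the same rank over $E\otimes\Q_v$, the trace forms have the same determinant, and their Hasse invariants satisfy
\begin{equation}\label{hasse}
\varepsilon_v(\Tr b)\,\varepsilon_v(\Tr b')=\prod_{w\mid v}(\det b/\det b',E/E^+)_w .
\end{equation}
Here $w$ runs over places of $E^+$, and $(\ ,E/E^+)_w$ is the norm residue symbol. For finite $v$ this follows from \cite[Theorem 2.7]{Mi}, and for $v=\infty$ by diagonalizing.

We also use Landherr's theorem \cite[Chapter 10, \S6]{Sc}. Hermitian forms over a quadratic extension of number fields are determined by their localizations. Moreover, local forms of a common rank come from a global form if the norm residue symbols of their determinants are almost all $1$ and have product $1$.

A {\it self-dual lattice} will mean a $\Z_p$-lattice that is invariant under $G$ and $\Gamma$ and is self-dual for $J$.

\begin{Lemma}\label{good}
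Let $\theta$ be a Seifert form on $V$ over $\Q$, and let $p\notin\Sigma$.

\noindent
{\rm (1)} If $V\otimes\Q_p$ has a self-dual lattice, then $\varepsilon_p(\theta,\fm)=1$ for all symmetric $\fm$. If also $V\cong H_h\otimes\Q$ as a $\Q[G]$-module, then $\theta$ is isomorphic over $\Q_p$ to a member of $\cS_h(\Z_p)$.

\noindent
{\rm (2)} If $\det b$ is a local norm at all places above $p$ for all symmetric $\fm$, then $V\otimes\Q_p$ has a self-dual lattice.
\end{Lemma}

\begin{proof}
The ring $\Z_p[G][X]/(\psi)$ is a product of unramified discrete valuation rings. The element $2X-1$ is a unit of it, because $\psi(1-X)=\psi(X)$ would make $1/2$ a double root modulo $p$ if it were a root.

(1) The lattice is the direct sum of its intersections with the primary components. On a symmetric component $\theta+\theta^T=J((2\Gamma-1)\,\cdot,\cdot)$ is unimodular, and $p$ is odd, so the Hasse invariant is $1$. Unimodular skew-Hermitian forms over $\Z_p[G]$ are determined by their ranks, since $p\nmid2n$. Lemma \ref{test} gives the second assertion.

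(2) For $\fm\ne\bar\fm$, take an invariant lattice in $V_\fm\otimes\Q_p$ and its dual. For symmetric $\fm$, the hypothesis gives a lattice over the integers of $E\otimes\Q_p$ which is self-dual for $b$, and hence for $J$. Multiplying $\nu^i$ by $p^{2i-j+1}$ in each summand of (\ref{milnor}) is an isometry that conjugates $\nu$ to $p^2\nu$. So the image of the lattice under a suitable power of this isometry is invariant under $\nu$, and hence under $\Gamma$.
\end{proof}

The next lemma passes from $\Q$ to $\Z$. One trivial block is enough to remove all obstructions from class groups.

\begin{Lemma}\label{approx}
Let $\theta$ be a Seifert form over $\Q$ which, for every place $v$, is isomorphic over $\Q_v$ to a member of $\cS_h(\Z_v)$. Then the sum of $\theta$ and a trivial block is isomorphic over $\Q$ to a member of $\cS_{h+1}(\Z)$.
\end{Lemma}

\begin{proof}
Applying Landherr's theorem at each level $d\ge3$, we may assume that $\theta\in\cS_h(\Q)$. Let $\theta'\in\cS_{h+1}(\Q)$ be its sum with a trivial block. Let $U$ be the algebraic group of $G$-automorphisms of $(H_{h+1}\otimes\Q,J)$. It is a product of symplectic groups, for $d\le2$, and unitary groups, for $d\ge3$. Let $U'$ be the subgroup where all the unitary determinants are $1$.

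For each prime $p$ there is $\varphi_p\in U(\Q_p)$ with $\varphi_p^*\theta'\in\cS_{h+1}(\Z_p)$, and we can take $\varphi_p=1$ for almost all $p$. A unit $\xi\in\Q_p[G]$ acts on the trivial block by $\operatorname{diag}(\xi,\bar\xi^{-1})$. This action preserves $\theta'$ and has determinant $\xi/\bar\xi$. By Hilbert's Theorem 90 we can therefore arrange that $\varphi_p\in U'(\Q_p)$ for all $p$.

Thus the set of finite adelic points $(\varphi_p)$ of $U'$ with $\varphi_p^*\theta'\in\cS_{h+1}(\Z_p)$ for all $p$ is nonempty. It is open by Lemma \ref{test}. The group $U'$ is semisimple and simply connected, and each factor is isotropic because of the trivial block. By strong approximation \cite[Theorem 7.12]{PR}, its rational points are dense in its finite adelic points. So the set contains some $\varphi\in U'(\Q)$, and then $\varphi^*\theta'\in\cS_{h+1}(\Z)$.
\end{proof}

We now show that the genus can be bounded locally.

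\begin{Lemma}\label{genus}
Let $\theta\in\cS_{h'}(\Z)$ have Alexander polynomial $\Delta$, and let $h=3n^2m^3+\lambda$. Then there is a module $V$ with $\det(1+(t-1)X\mid V)\doteq\Delta$ such that, for each place $v$, some $\theta_v\in\cS_h(\Z_v)$ satisfies $V(\theta_v)\cong V\otimes\Q_v$ and $\varepsilon_v(\theta_v,\fm)=\varepsilon_v(\theta,\fm)$ for all symmetric $\fm$.
\end{Lemma}

\begin{proof}
If $h'\le h$, add trivial blocks. So let $\kappa=h'-h>0$. At level $d$, the generalized eigenspaces of $\Gamma$ for $0$ and $1$ are dual to each other. They therefore have the same dimension $a_d$ over $L_d$, and $a_d\ge h'-m/2$. Let $V$ be obtained from $H_{h'}\otimes\Q$ by replacing them with $L_d[X]/(X^{a_d-\kappa})$ and $L_d[X]/((X-1)^{a_d-\kappa})$. This changes only a hyperbolic summand, which settles $v=\infty$.

Let $v=p$ be finite. In the rest of the proof all modules are tensored with $\Z_p$. We have an orthogonal decomposition $H_{h'}=C\oplus N$, where $\Gamma(1-\Gamma)$ is invertible on $C$, and $N=\Hyp(M,\Gamma|_M)$ with $\Gamma$ topologically nilpotent on $M$.

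{\it Step 1: $M$ is projective.} The difference between $\Gamma$ and the operator of $\theta_{h'}$ factors through the free module $\Phi_{h'}$. So on the Tate cohomology of any subgroup of $G$ with coefficients in $H_{h'}$, the operator $\Gamma$ acts as $\Gamma_0$ does, that is, invertibly. It follows that $M$ is cohomologically trivial. Being torsion-free, it is projective \cite[VI.8]{Br}.

{\it Step 2: shortening $M$.} Let $B$ be a local factor of $\Z_p[G]$, with normalization $\tilde B$. Then $n\tilde B\subset B$, and the radical $\mathfrak r$ of $\tilde B$ satisfies ${\mathfrak r}^{n^2}\subset n\tilde B$.

Consider $1-u\Gamma$ on the $B$-part of $M$. Its determinant $f\in B[u]$ has degree at most $m$. Over $(B\otimes\Q)[u]$ its cokernel is presented by a matrix $\operatorname{diag}(f_1,\dots,f_m)$ with $f_i\in1+u\,{\mathfrak r}[u]$ and $\prod f_i=f$. This cokernel is the part on which $\Gamma$ is invertible, with $u=\Gamma^{-1}$. Put $f_i'=\sum_{j<n^2}(1-f_i)^j$, so that $f_if_i'\equiv1\pmod n$. The matrix
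\[
\begin{pmatrix}f_i&f_if_i'-1\\1-f_if_i'&f_i'(2-f_if_i')\end{pmatrix}
\]
has determinant $1$, is the identity at $u=0$, and is congruent to $\operatorname{diag}(f_i,f_i')$ modulo $n$. Apply it to rows $1$ and $i$ of the diagonal matrix, for $i=2,\dots,m$. The result $P(u)$ is congruent to $\operatorname{diag}(f,1,\dots,1)$ modulo $n\tilde B[u]$, so it has entries in $B[u]$. Also $P(0)=I$ and $\deg P\le2n^2m^2$.

The block companion matrix $\Gamma_1$ of $P$ has size at most $2n^2m^3$, and $\operatorname{coker}(1-u\Gamma_1)\cong\operatorname{coker}P$. On the other hand,
\[
\operatorname{rank}_BM-\kappa\ge h-m/2\ge2n^2m^3+\lambda.
\]
We pad $\Gamma_1$ with zeros to the size $\operatorname{rank}_BM-\kappa$, and do this for every $B$. We obtain a projective module $M_1$ with an endomorphism $\Gamma_1$, such that $M\cong M_1\oplus\Z_p[G]^\kappa$ as $G$-modules and the invertible parts of $(M_1,\Gamma_1)$ and $(M,\Gamma)$ are isomorphic over $\Q_p$. Put $N_1=\Hyp(M_1,\Gamma_1)$, and let $\theta'$ be the form on $C\oplus N_1$.

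{\it Step 3: $\theta'$ is isomorphic to a member of $\cS_h(\Z_p)$.} Write the inclusion of $H_0$ in $C\oplus N$ as $(\iota_C,\iota_N)$. By (\ref{ext}), $\iota_N$ extends to $\Phi_0$. Let $\beta$ be the pull-back of $\theta$ under this extension.

Since $M_1$ has a direct summand isomorphic to $\Phi_0$, the formula $a\mapsto(a,\beta(a,\cdot))$ defines a $G$-map $\iota_1:\Phi_0\to N_1$. It pulls $J$ back to $\beta-\beta^T$. So $\iota=(\iota_C,\iota_1):H_0\to C\oplus N_1$ preserves $J$, and $\iota^*\theta'-\theta|_{H_0}$ extends to the invariant symmetric form $\iota_1^*\theta'-\beta$ on $\Phi_0$.

As $J$ is unimodular on $H_0$, the image of $\iota$ has a $J$-orthogonal complement $Q$. After adding $\kappa$ hyperbolic planes over $\Z_p[G]$, the $G$-lattice $(H_0\oplus Q,J)$ becomes isometric to $(H_{h'},J)$. Witt cancellation holds for unimodular even forms, that is, those of the shape $\theta-\theta^T$, on lattices over a $\Z_p$-order \cite[\S3]{QSS}, \cite[II.6]{Kn}. Hence $(Q,J)$ is a sum of $h$ hyperbolic planes, and Lemma \ref{test} applies.

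{\it Step 4.} Over $\Q_p$, the generalized $0$-eigenspace of $\theta'$ at level $d$ is free of rank $a_d-\kappa$. A nilpotent matrix is a limit of nilpotent matrices with a single Jordan block. We make such a small change on this eigenspace, and the dual change on the generalized $1$-eigenspace. The resulting form $\theta_p$ stays in the open set $\cS_h(\Z_p)$, and $V(\theta_p)\cong V\otimes\Q_p$.

For symmetric $\fm$, the $\fm$-components of $\theta_p$ and $\theta$ are isomorphic over $\Q_p$. Indeed, they have the same part in $C$, and their remaining parts are hyperbolic on isomorphic modules.
\end{proof}

Finally we recall the classical trace form on a cyclic module. Let $R$ be a commutative ring with involution, and extend the involution to $R[X]$ by $\bar X=1-X$.

\begin{Lemma}\label{cyclic}
Let $\chi\in R[X]$ be monic of degree $r$ with $\bar\chi=(-1)^r\chi$, and let $c\in R$ be a unit with $\bar c=(-1)^rc$. Let $\tau:R[X]/(\chi)\to R$ take the coefficient of $X^{r-1}$ in the remainder. Then $\langle a,a'\rangle=c\,\tau(a\overline{a'})$ is a unimodular skew-Hermitian form for which the adjoint of $X$ is $1-X$. If $r$ is even, the form is a sum of hyperbolic planes.
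\end{Lemma}

\begin{proof}
We have $\tau(\bar a)=(-1)^{r-1}\overline{\tau(a)}$, and the Gram matrix of $1,X,\dots,X^{r-1}$ is triangular with units on the antidiagonal. The form is even, being the skew part of $\langle Xa,a'\rangle$. If $r$ is even, the polynomials of degree less than $r/2$ form a free isotropic direct summand of half rank.
\end{proof}

We call this the {\it cyclic form} of $\chi$. When $r$ is even we take $c=1$, unless stated otherwise.

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
(``only if'' part) By Proposition \ref{geom}, $\Delta$ is the Alexander polynomial of some $\theta\in\cS_{h'}(\Z)$. Hilbert reciprocity and Lemma \ref{good} (1) give $\prod_{v\in\Sigma}\varepsilon_v(\theta,\fm)=1$. Lemma \ref{genus} now provides $V$ and the $\theta_v$.

(``if'' part) We construct a Seifert form $\theta$ on $V$ over $\Q$. The eigenvalues of $X$ on $V$ are roots of $\psi$. By (1), $V\cong H_h\otimes\Q$ as a $\Q[G]$-module, and $V_{\bar\fm}$ is dual to $V_\fm$. For $\fm\ne\bar\fm$ we take the hyperbolic form.

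Let $\fm$ be symmetric. Each $\theta_v$ gives a form $b_v$ and spaces $W_{j,v}$ as in (\ref{milnor}). Choose a place $w_0$ of $E^+$ which is inert in $E$ and does not lie above $\Sigma$. By Landherr's theorem there are Hermitian spaces $W_j$ over $E$ with $W_j\otimes\Q_v\cong W_{j,v}$ for $v\in\Sigma$, and with determinant a local norm at all other places except possibly $w_0$. These define $\theta$ on $V_\fm$, with Hermitian form $b$.

We claim that $\det b$ is a norm at $w_0$ as well. Let $b^0$ be the form obtained by giving every $W_j$ the identity matrix. Then $\det b^0=\pm1$, which is a local norm outside $\Sigma$. Moreover $\Tr b^0$ has a unimodular lattice at each $p\notin\Sigma$, so
\begin{equation}\label{ref}
\prod_{v\in\Sigma}\varepsilon_v(\Tr b^0)=1.
\end{equation}
Hilbert reciprocity in $E^+$, together with (\ref{hasse}), (\ref{ref}) and (2), gives
\[
(\det b/\det b^0,E/E^+)_{w_0}=\prod_{v\in\Sigma}\varepsilon_v(\Tr b_v)\,\varepsilon_v(\Tr b^0)=1.
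\]
This proves the claim.

For $v\in\Sigma$, the form $\theta$ is isomorphic over $\Q_v$ to $\theta_v$. For $p\notin\Sigma$, it is isomorphic over $\Q_p$ to a member of $\cS_h(\Z_p)$, by Lemma \ref{good}. Lemma \ref{approx} gives a member of $\cS_{h+1}(\Z)$ with Alexander polynomial $\Delta$. By Proposition \ref{geom}, it is a Seifert form of a knot of type $(n,\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alg}]
Let $p$ be a prime factor of $n$. In Theorem \ref{mur}, $D(\zeta_p,t)$ is congruent to $\delta_\lambda\Delta_0$ modulo $1-\zeta_p$, so $\lambda\le m+1$. For each $\lambda$ the dimension of $V$ in Theorem \ref{main} is fixed. Hence there are finitely many candidates for $V$, and they can be listed by factoring $\psi$ over the fields $L_d$.

Fix $V$, a place $v\in\Sigma$, and a sign for each symmetric $\fm$ in the support of $V$. Consider the assertion that some $\theta_v\in\cS_h(\Z_v)$ satisfies (1) and has these signs as its invariants $\varepsilon_v(\theta_v,\fm)$. Condition (1) asks for an invertible intertwining matrix. A value of a Hasse invariant asks for a diagonalization with entries in a fixed finite set of representatives of the square classes. So the assertion is a first-order sentence about the ordered field $\R$ or the valued field $\Q_p$. Such sentences are decidable \cite{Ta,AK}. It remains to test (2) on the finitely many systems of signs that occur.
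\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
(1) Take a good Seifert surface. The free summand of $H_h$ has signature zero, so by (\ref{sig}) the $\zeta_n^j$-eigenspace has signature $\pm\sigma_j$. The generalized eigenspaces of $\Gamma$ for $\gamma$ and $\gamma'$ are orthogonal unless $\gamma'=1-\bar\gamma$. So those with $\operatorname{Re}\gamma\ne1/2$ span a subspace of signature zero, and at least $|\sigma_j|$ eigenvalues have real part $1/2$. The corresponding roots $t=1-\gamma^{-1}$ of $\det(1+(t-1)\Gamma)$ lie on the unit circle.

(2) and (3) Choose $h$ so that $t^hD$ is a polynomial in $t$ of degree at most $r=2h+\lambda-1$. Substituting $t=1-X^{-1}$, put
\[
\chi=X^rt^hD(g,t)/\delta_\lambda(g),\qquad\omega=X^{\lambda-1}\delta_\lambda(t)/\lambda,\qquad\chi_1=X^{2h}t^h\Delta_0(t).
\]
By admissibility $\chi\in\Q[G][X]$ is monic, $\bar\chi=(-1)^r\chi$, and $\chi(1,X)=\omega\chi_1$. For $d>1$ let $\chi_d=\chi(\zeta_d,X)$. It is integral, because $\delta_\lambda(g)$ is a unit modulo $\delta_n(g)$. We apply Theorem \ref{main} to
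\[
V=\bigoplus_{d\mid n}L_d[X]/(\chi_d),
\]
which satisfies $\det(1+(t-1)X\mid V)\doteq\Delta_D$.

{\it The real place.} At level $1$ we use the cyclic form of $\chi_1$. In case (3) we use at level $2$ the cyclic form of $\chi_2$ with $c=2$. In case (2), the roots of $\chi(\zeta_n^j,X)$ other than $0$ and $1$ are simple. The number of those with real part $1/2$ is congruent to $r$, and hence to $\sigma_j$, modulo $2$. By (R) it is at least $|\sigma_j|$. We give the corresponding eigenlines signs whose sum is the signature in (\ref{sig}), and pair the remaining generalized eigenspaces hyperbolically.

{\it The finite places.} Write $\Z_p[G]=B\times B'$, where $B$ is the local factor through which the trivial character factors. The element $1-g$ is a unit of $B'$. So over $B'$ the module $H_h$ is free of rank $r$, and the condition of Lemma \ref{test} is empty.

In case (2), $g-g^{-1}$ is also a unit of $B'$. Thus $B'$ is an \'etale quadratic extension of its fixed ring, and unimodular skew-Hermitian forms over it are determined by their rank. We use the cyclic form of $\chi$, with $c=g-g^{-1}$ if $r$ is odd. In case (3), $B'$ is zero for $p=2$ and is $\Z_p$ otherwise, and we use the cyclic form of $\chi_2$ with $c=2$.

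If $p\nmid n$, then $B=\Z_p$, and we use the cyclic form of $\chi_1$. Suppose that $p\mid n$. Then $\chi\in B[X]$. The polynomials $\omega$ and $\chi_1$ are coprime modulo $p$, and $\omega$ is separable modulo $p$. By Hensel's lemma $\chi=\chi'\chi''$, where $\chi'$ and $\chi''$ specialize at $g=1$ to $\omega$ and $\chi_1$. By uniqueness, each factor is preserved up to sign by the involution. On the summand $B^{2h}$ of $H_h\otimes B$ we put the cyclic form of $\chi''$, as Lemma \ref{cyclic} allows.

It remains to treat $H_0\otimes B$. Let $B_0=B/(\delta_n(g))$. By (\ref{pham}), $H_0\otimes B$ is free of rank one over $B_0[\Gamma_0]$, and the characteristic polynomial of $\Gamma_0$ over $B_0$ is congruent to $\omega$ modulo $1-g$. So $\chi'$ has a unique root $\Gamma\in B_0[\Gamma_0]$ with $\Gamma\equiv\Gamma_0$ modulo $1-g$. By uniqueness its adjoint is $1-\Gamma$, and by Nakayama's lemma $H_0\otimes B\cong B_0[X]/(\chi')$.

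The form $\langle\ ,\ \rangle$ takes values in $(1-g)B$ on $H_0\otimes B$. Hence the Hermitian form $\langle(\Gamma-\Gamma_0)a,a'\rangle$ has Gram matrix $(1-g)(1-g^{-1})S$ on the standard generators of $(1-g)\Phi_0$, with $S$ Hermitian over $B_0$. The matrix $S$ lifts to a Hermitian matrix over $B$. This follows by averaging if $p$ is odd, and is clear in case (3), where $B_0=\Z_2$. By Lemma \ref{test}, we have constructed $\theta_p\in\cS_h(\Z_p)$ with $V(\theta_p)\cong V\otimes\Q_p$.

{\it The product formula.} At level $1$, all the $\theta_v$ are localizations of one rational form, which has a self-dual lattice at each $p\notin\Sigma$. So the formula follows from Hilbert reciprocity and Lemma \ref{good} (1).

In case (3) the same argument applies at level $2$, once we know that $\theta_2$ is isomorphic there over $\Q_2$ to the cyclic form with $c=2$. On the $\chi''$-part both forms are hyperbolic, since $\chi_1=(X(X-1))^h$. On the $\chi'$-part both are twice a unimodular form of rank one over $\Z_2[X]/(\chi')$. This ring is \'etale over $\Z_2$ and over its fixed ring, because $X-\bar X=2X-1$ is a unit. So units of the fixed ring are norms, and the two forms are isomorphic.

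In case (2), let $d>1$. Exactly one symmetric $\fm$ occurs at level $d$, the rest of this level is hyperbolic, and $V_\fm$ has dimension one over $E=E^+L_d$. Write $b_v=\langle\alpha_v\rangle$, and let $b^0=\langle1\rangle$. Let $L_d^+$ be the real subfield of $L_d$.

Consider two skew-Hermitian forms over $L_d$ at level $d$: that of $H_h\otimes\Q$, and the one defined by $b^0$ together with the hyperbolic part. Let $\eta\in L_d^+$ be the ratio of their determinants. Both forms have unimodular lattices outside $\Sigma$, so $\eta$ is a local norm from $L_d$ there. At $v\in\Sigma$, the first form is the one defined by $b_v$ together with the hyperbolic part. Thus $\eta$ equals $N_{E^+/L_d^+}(\alpha_v)$ modulo norms from $L_d\otimes\Q_v$. By (\ref{hasse}) and the compatibility of norm residue symbols with norms,
\[
\prod_{v\in\Sigma}\varepsilon_v(\theta_v,\fm)\,\varepsilon_v(\Tr b^0)=\prod_w(\eta,L_d/L_d^+)_w=1,
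\]
where $w$ runs over all places of $L_d^+$. Together with (\ref{ref}), this is condition (2) of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{irr}]
Necessity follows from Theorems \ref{mur} and \ref{closed} (1). For sufficiency we may assume $\lambda>1$, by Theorem \ref{dl}. For each prime power $d>1$ dividing $n$, the polynomial $D(\zeta_d,t)$ is congruent to $\delta_\lambda\Delta_0$ modulo $1-\zeta_d$. So its norm is a nontrivial factor of $\Delta$. As $\Delta$ is irreducible, $n$ is prime, $\Delta_0=1$, and $D(\zeta_n,t)$ is irreducible. Now Theorem \ref{closed} (2) or (3) applies.
\end{proof}

\begin{Remark}
{\rm
(1) The proof of Theorem \ref{main} controls more than the polynomial. The rational Alexander module of the knot obtained, with its $G$-action, is the part of $V$ on which $X(X-1)$ is invertible. Lemma \ref{genus} does not change this part. So the theorem also characterizes the rational Alexander modules of knots of type $(n,\lambda)$, as modules over $\Q[G][t^{\pm1}]$.

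\noindent
(2) The algorithm of Corollary \ref{alg} is not meant to be efficient, and we have not tried to optimize the value of $h$. Outside the range of Theorem \ref{closed} we have no closed formula for the signs $\varepsilon_p(\theta_p,\fm)$ that can occur at the primes dividing $n$. It would be interesting to find one.
}
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AK} J. Ax and S. Kochen, Diophantine problems over local fields II, Amer. J. Math. 87 (1965), 631--648.

\bibitem{Ba} E. Bayer-Fluckiger, Isometries of quadratic spaces, J. Eur. Math. Soc. 17 (2015), 1629--1656.

\bibitem{BT} E. Bayer-Fluckiger and L. Taelman, Automorphisms of even unimodular lattices and equivariant Witt groups, J. Eur. Math. Soc. 22 (2020), 3467--3490.

\bibitem{BGKM} M. Borodzik, P. Grabowski, A. Kr\'ol and M. Marchwicka, Finite orthogonal groups and periodicity of links, arXiv:1810.03881.

\bibitem{Br} K. S. Brown, Cohomology of Groups, Springer, 1982.

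\bibitem{Ch} J. C. Cha, A characterization of the Murasugi polynomial of an equivariant slice knot, arXiv:math/0404403.

\bibitem{CK} J. C. Cha and K. H. Ko, On equivariant slice knots, Proc. Amer. Math. Soc. 127 (1999), 2175--2182.

\bibitem{CMP} D. Cimasoni, M. Markiewicz and W. Politarczyk, Torres-type formulas for link signatures, arXiv:2304.02347.

\bibitem{DL} J. F. Davis and C. Livingston, Alexander polynomials of periodic knots, Topology 30 (1991), 551--564.

\bibitem{DN} J. F. Davis and S. Naik, Alexander polynomials of equivariant slice and ribbon knots in $S^3$, arXiv:math/0201179.

\bibitem{Hi} J. A. Hillman, New proofs of two theorems on periodic knots, Arch. Math. 37 (1981), 457--461.

\bibitem{HLN} J. A. Hillman, C. Livingston and S. Naik, Twisted Alexander polynomials of periodic knots, Algebr. Geom. Topol. 6 (2006), 145--169.

\bibitem{Kn} M.-A. Knus, Quadratic and Hermitian Forms over Rings, Springer, 1991.

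\bibitem{Mi2} J. Milnor, Singular Points of Complex Hypersurfaces, Princeton Univ. Press, 1968.

\bibitem{Mi} J. Milnor, On isometries of inner product spaces, Invent. Math. 8 (1969), 83--97.

\bibitem{Mu} K. Murasugi, On periodic knots, Comment. Math. Helv. 46 (1971), 162--174.

\bibitem{Na} S. Naik, Periodicity, genera and Alexander polynomials of knots, Pacific J. Math. 166 (1994), 357--371.

\bibitem{NT} R. Nikkuni and K. Taniyama, Symmetries of spatial graphs and Simon invariants, arXiv:0708.0066.

\bibitem{PR} V. Platonov and A. Rapinchuk, Algebraic Groups and Number Theory, Academic Press, 1994.

\bibitem{QSS} H.-G. Quebbemann, W. Scharlau and M. Schulte, Quadratic and Hermitian forms in additive and abelian categories, J. Algebra 59 (1979), 264--289.

\bibitem{Sc} W. Scharlau, Quadratic and Hermitian Forms, Springer, 1985.

\bibitem{Ta} A. Tarski, A Decision Method for Elementary Algebra and Geometry, Univ. of California Press, 1951.

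\end{thebibliography}

\end{document}
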